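\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Main Theorem}{Main Theorem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ld}{\underline{d}}

\begin{document}

\title{Strings of Consecutive Integers in Stable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hildebrand conjectured that a multiplicatively stable set of positive
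lower density contains strings of $k$ consecutive integers for every
$k$, and he proved this for densities above $(k-2)/(k-1)$. We disprove
the conjecture for every $k\geq 3$ and show that his bound is optimal
precisely when $k$ is prime. When $k$ or $k-1$ is prime we find the
exact threshold. The proofs pass between stable sets and dilation
invariant processes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background.}
A set $A\subset\N$ is \emph{stable} if for every $d\in\N$ the statements
$n\in A$ and $dn\in A$ are equivalent for all $n$ outside a set of
density zero. The standard example is the set of integers $n$ that have
no prime factor larger than $n^\alpha$. We call $k$ consecutive integers
a \emph{$k$-string} and write
$$
S_k(A)=\{n\in\N\colon n,n+1,\ldots,n+k-1\in A\}.
$$
Lower density is denoted by $\ld$. In work that began in 1985 with a
question of Balog, Hildebrand (\cite{Hi1}, \cite{Hi2}) proved:

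\begin{theorem}[{\bf Hildebrand}]\label{T:hildebrand}
Let $k\geq 2$ and let $A$ be a stable set with $\ld(A)>\frac{k-2}{k-1}$.
Then $\ld(S_k(A))>0$.
\end{theorem}

For $k=2$ any positive density is enough. He expected the same for
longer strings; this is known as the stable sets conjecture (see
\cite{TT}).

\begin{conjecture}[{\bf Hildebrand}]
If $A$ is stable and $\ld(A)>0$, then $\ld(S_k(A))>0$ for every $k$.
\end{conjecture}

The strongest progress that we know of is due to Tao and Ter\"av\"ainen
(\cite{TT}). For stable sets that are also uniformly distributed in
short intervals (Definition \ref{D:ud}), their results lower the
required density to $1/3$ for $k=3$, to about $0.63$ for $k=4$, and to
$1-1/(k-\frac43+o(1))$ for large $k$.

We approach the problem through the idea that underlies the study of
strongly stationary systems by Frantzikinakis (\cite{Fr}), and that goes
back to Furstenberg and Katznelson (\cite{FK}). By averaging over
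dilations one replaces a given process with a dilation invariant one
that it majorizes, and then one examines which dilation invariant
processes exist. We show that a stable set majorizes a dilation
invariant random subset of $\Q^*$, and this gives new sufficient
conditions for strings. In the opposite direction, we find dilation
invariant processes that omit strings, and we realize them by stable
sets.

\begin{Main Theorem}
Let $k\geq 3$ and let $q$ be the largest prime not exceeding $k$.

(i) There is a stable set of density $\frac{q-2}{q-1}$ that contains no
$k$-string. In particular, Hildebrand's conjecture is false.

(ii) If $k$ is composite and $A$ is a stable set with
$\ld(A)>\frac{k-3}{k-2}$, then $\ld(S_k(A))>0$.

(iii) The conjecture remains false for stable sets that are uniformly
distributed in short intervals. There is such a set of density $1/6$
with no $3$-string, and for large $k$ there is one of density at least
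$1-40\frac{\log k}{k}$ with no $k$-string.
\end{Main Theorem}

The three parts are Theorems \ref{T:counter}, \ref{T:composite} and
\ref{T:ud}. Let $\delta_k$ be the least number such that every stable
set with $\ld(A)>\delta_k$ satisfies $\ld(S_k(A))>0$. The conjecture
asserts that $\delta_k=0$. Combining (i) and (ii) with Theorem
\ref{T:hildebrand}, we find instead that
$$
\delta_q=\delta_{q+1}=\frac{q-2}{q-1}\qquad\text{for every odd prime } q.
$$
Thus $\delta_3=\delta_4=1/2$, $\delta_5=\delta_6=3/4$ and
$\delta_7=\delta_8=5/6$. Moreover, $\delta_k=\frac{k-2}{k-1}$ if and only
if $k$ is prime, and $1-\delta_k\sim 1/k$ by the prime number theorem.
When $k$ and $k-1$ are both composite we do not determine $\delta_k$
exactly.

\subsection{Format of the paper.}
Section 2 fixes notation and shows that stable sets are evenly
distributed in residue classes.

In Section 3 we prove the majorization theorem. In Section 4 we combine
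it with a covering inequality to prove part (ii).

In Section 5 we construct the phase functions from which all our
examples are made. Section 6 contains the examples and completes the
proof of the Main Theorem.

\section{Preliminaries}

\subsection{Notation and classical results.}
The letter $p$ always denotes a prime, $\T=\R/\Z$, and $\|\cdot\|$ is the
distance to $0$ in $\T$. A property holds for \emph{almost all} $n$ if
it fails on a set of density zero. It is enough to check stability for
prime $d$, and changing a set on a set of density zero does not affect
its stability.

A sequence $u\colon\N\to\T$ \emph{tends to $c$ in density} if for every
$\e>0$ we have $\|u(n)-c\|<\e$ for almost all $n$. It is \emph{diffuse}
if for every $c\in\T$ the upper density of $\{n\colon\|u(n)-c\|<\e\}$
tends to $0$ with $\e$.

We use the following standard facts (see \cite{Te} and \cite{KN}).

(a) \emph{Tur\'an--Kubilius inequality.} If $\mathcal P$ is a finite
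nonempty set of primes and $L=\sum_{p\in\mathcal P}1/p$, then
$$
\limsup_{x\to\infty}\frac1x\sum_{n\leq x}
\Big|\frac1L\sum_{p\in\mathcal P}{\bf 1}_{p\mid n}-1\Big|\leq L^{-1/2}.
$$

(b) \emph{Primes in progressions.} For fixed $\e>0$ and $(b,Q)=1$, the
sum of $1/p$ over $p\equiv b\pmod Q$ with $u<\log p\leq u+\e$ is
asymptotic to $\e/(\varphi(Q)u)$ as $u\to\infty$.

(c) \emph{Kronecker's theorem.} For every $R$ the flow
$t\mapsto(t\log p)_{p\leq R}$ on the torus is minimal. Hence its visits
to any nonempty open set have bounded gaps.

(d) \emph{Erd\H os--Tur\'an inequality.} For every $\eta>0$ there is
$R$ with the following property. If $\e>0$ and $H$ is large in terms of
$\eta$ and $\e$, then the points $z+h\beta$, $1\leq h\leq H$, have
discrepancy at most $\eta$ whenever $\|m\beta\|\geq\e$ for
$1\leq m\leq R$.

\subsection{Stable sets in residue classes.}
For a stable set $A$ we put
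$$
F_{a,Q}(x)=\frac Qx\,\big|A\cap[1,x]\cap(a+Q\Z)\big|,
\qquad F(x)=F_{0,1}(x).
$$
The next lemma is a routine consequence of (a) and (b). We prove it in
the form that we need.

\begin{lemma}\label{L:progressions}
For all $a$ and $Q$ we have $F_{a,Q}(x)=F(x)+o(1)$ as $x\to\infty$.
\end{lemma}

\begin{proof}
We introduce parameters $K$ and $P>Q$, and call a quantity
\emph{negligible} if it tends to zero when $x\to\infty$, then
$P\to\infty$, and then $K\to\infty$, with upper limits of absolute
values taken at each stage. For a bounded function $f$ let
$$
I_x(f)=\frac{1}{\log K}\int_{\log P}^{K\log P}f(xe^{-u})\,\frac{du}{u}.
$$
Shifting $u$ shows that $I_{x/c}(f)-I_x(f)$ is negligible for fixed
$c\geq1$.

Suppose first that $(a,Q)=1$. Apply (a) to the primes in $[P,P^K]$, for
which $L\to\log K$ as $P\to\infty$. By stability, up to a negligible
error,
$$
F_{a,Q}(x)=\frac1L\sum_{P\leq p\leq P^K}\frac1p\,F_{a\bar p,Q}(x/p),
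$$
where $\bar p$ is the inverse of $p$ modulo $Q$. For $1\leq y\leq y'$ we
have $|F_{b,Q}(y')-F_{b,Q}(y)|\leq Q\log(y'/y)+Q/y'$. We may therefore
split the primes according to their residue class and to short intervals
of $\log p$, and use (b). It follows that $F_{a,Q}(x)-I_x(G)$ is
negligible, where $G$ is the average of $F_{b,Q}$ over the reduced
residues $b$. Inclusion--exclusion and stability give
$$
G(y)=\frac{Q}{\varphi(Q)}\sum_{c\mid Q}\frac{\mu(c)}{c}F(y/c)+o(1).
$$
The coefficients add up to $1$. Hence $F_{a,Q}(x)-I_x(F)$ is negligible.

If $(a,Q)=c$, then $F_{a,Q}(x)=F_{a/c,Q/c}(x/c)+o(1)$ by stability, so
the same conclusion holds. Subtracting the case $Q=1$, we see that
$F_{a,Q}(x)-F(x)$ is negligible. It does not depend on $P$ or $K$, so it
tends to zero.
\end{proof}

\section{Dilation invariant processes}

\subsection{Definitions.}
A \emph{random subset} $Y$ of $\Q^*=\Q\setminus\{0\}$ is given by a Borel
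probability measure on the compact space $\{0,1\}^{\Q^*}$. It is
\emph{dilation invariant} if $\rho Y$ has the same law as $Y$ for every
$\rho\in\Q^*$. In that case $\P(\rho\in Y)$ does not depend on $\rho$,
and we call this number the \emph{intensity} of $Y$.

For a finite set $H\subset\Z\setminus\{0\}$ we write
$A_H=\{n\in A\colon n+H\subset A\}$.

\subsection{Stable sets majorize dilation invariant processes.}
The following is our counterpart of the majorization theorem of
Furstenberg and Katznelson (see \cite{Fr}, Section 3.2). Informally, $Y$
is the set $A$ as seen from a highly divisible element of $A$. The
device of using integers that are divisible by their mutual differences
comes from Heath-Brown (\cite{HB}) and Hildebrand (\cite{Hi1}). Here we
randomize these integers over multiplicative F\o lner sets in order to
produce invariance.

\begin{theorem}\label{T:majorize}
Let $A$ be a stable set with $\ld(A)>0$ and let $x_l\to\infty$. There is
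a dilation invariant random subset $Y$ of $\Q^*$, of intensity at least
$\ld(A)$, with the following property. If $H\subset\Z\setminus\{0\}$ is
finite and
\begin{equation}\label{E:null}
\big|(A_H\cup A_{-H})\cap[1,x_l]\big|=o(x_l),
\end{equation}
then $\P(H\subset Y)=0$.
\end{theorem}

\begin{proof}
Passing to a subsequence, we assume that $F(x_l)\to\sigma\geq\ld(A)$.

{\bf Step 1.} Fix integers $r,R\geq2$ and let
$$
\Phi=\Big\{\pm\prod_{p\leq R}p^{e_p}\colon 0\leq e_p<R\Big\}.
$$
For fixed $\rho\in\Q^*$ the ratio
$\e_R(\rho)=|\rho\Phi\,\triangle\,\Phi|/|\Phi|$ tends to $0$ as
$R\to\infty$.

We choose positive integers $Q_r,Q_{r-1},\ldots,Q_0$ in this order,
starting with $Q_r=1$. Given $Q_{i+1},\ldots,Q_r$, consider all the sums
$$
b_{i+1}+\cdots+b_j,\qquad i<j\leq r,\quad b_s\in Q_s\Phi.
$$
These are nonzero, because by the previous step
$|b_{i+1}|\geq Q_{i+1}>|b_{i+2}+\cdots+b_j|$. Let $Q_i$ be a multiple of
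$Q_{i+1}$ that is divisible by each of these sums and exceeds each of
them in absolute value.

Now choose $N,b_1,\ldots,b_r$ independently at random, with $N$ uniform
among the multiples of $Q_0$ in $[1,x_l]$ and $b_s$ uniform in
$Q_s\Phi$. Put $M_i=N+b_1+\cdots+b_i$. Independently, choose a pair
$1\leq i<j\leq r$ uniformly, and set
$$
M=M_i,\qquad D=M_j-M_i.
$$
Then $D$ divides $Q_i$ and $Q_i$ divides $M$, so $D\mid M$. Given
$(i,j)$, the variables $M$ and $D$ are independent.

Given the $b_s$, each $M_i$ is uniform on a residue class modulo $Q_0$
in $[1,x_l]$, apart from a bounded number of terms. Lemma
\ref{L:progressions} gives
\begin{equation}\label{E:sigma}
\P(M_i\in A)\to\sigma\qquad(1\leq i\leq r)
\end{equation}
as $l\to\infty$. Let $\nu_{r,R,l}$ be the law of the set
$$
Y=\{\rho\in\Q^*\colon M+\rho D\in A\},
$$
conditioned on the event $M\in A$. Let $\nu_{r,R}$ be a weak-star limit
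point of these measures as $l\to\infty$.

{\bf Step 2.} We record three properties of $\nu_{r,R}$.

First, replacing $Y$ by $\rho^{-1}Y$ amounts to replacing $D$ by
$\rho D$, that is, to multiplying $b_{i+1},\ldots,b_j$ by $\rho$. This
changes the law of $(M,D)$ by at most $r\e_R(\rho)$ in total variation.
So the $\nu_{r,R}$-measure of any cylinder set changes by at most
$r\e_R(\rho)/\sigma$ under dilation by $\rho$.

Second, the Cauchy--Schwarz inequality gives
$$
\sum_{i,j=1}^r\P(M_i\in A,\ M_j\in A)\geq
\Big(\sum_{i=1}^r\P(M_i\in A)\Big)^2.
$$
Remove the diagonal terms and use \eqref{E:sigma}. Since $1\in Y$ means
$M_j\in A$, we obtain
$$
\nu_{r,R}(1\in Y)\geq\frac{r\sigma-1}{r-1}.
$$

Third, let $H$ satisfy \eqref{E:null}. Fix the $b_s$ and the pair
$(i,j)$, and write $M=|D|m$. The event that $M\in A$ and $H\subset Y$
says that $|D|m\in A$ and $|D|(m\pm H)\subset A$, where the sign is that
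of $D$. By stability this implies $m\in A_H\cup A_{-H}$, except for a
set of $m$ of density zero. Since $m\leq x_l+O(1)$, only $o(x_l)$ values
of $m$ qualify, whereas $N$ takes about $x_l/Q_0$ values. There are
finitely many choices for the $b_s$ and $(i,j)$, so
$\nu_{r,R}(H\subset Y)=0$.

{\bf Step 3.} Take a limit point of $\nu_{r,R}$ as $R\to\infty$. It is
dilation invariant by the first property, and it inherits the other two
because cylinder sets are closed and open. A limit point of the
resulting measures as $r\to\infty$ has intensity at least $\sigma$ and
satisfies all the requirements.
\end{proof}

\section{Sufficient conditions for strings}

\subsection{A covering inequality.}
A \emph{$k$-window} is a set obtained by deleting $0$ from a $k$-string
of integers that contains $0$. It has $k-1$ elements, and its negative
is also a $k$-window.

\begin{proposition}\label{P:cover}
Let $B$ be a dilation invariant random subset of $\Q^*$, of intensity
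$\tau$, that almost surely meets every $k$-window. Then
$\tau\geq\frac1{k-1}$. If $k$ is composite, then $\tau\geq\frac1{k-2}$.
\end{proposition}

\begin{proof}
The expected number of points of $B$ in a window is $(k-1)\tau$, which
gives the first bound.

Let $k=ab$ with $a,b\geq2$, and consider the two $k$-windows
$$
W=\{a-k+1,\ldots,a\}\setminus\{0\},\qquad
W'=\{a-k,\ldots,a-1\}\setminus\{0\}.
$$
Put $U=W\setminus\{a\}=W'\setminus\{a-k\}$. Since $a\geq2$ and
$a+b\leq ab$, the numbers $1$ and $1-b$ are distinct elements of $U$.
Define the events
$$
E_1=\{a\in B,\ a-k\notin B\},\qquad E_2=\{1\in B,\ 1-b\in B\}.
$$
On $E_1$ the set $B$ contains $a$, and it also contains a point of $U$
because it meets $W'$. On $E_2$ it contains two points of $U$. On
$E_1\cap E_2$ it therefore contains three points of $W$. So almost
surely
\begin{equation}\label{E:excess}
|B\cap W|\geq1+{\bf 1}_{E_1}+{\bf 1}_{E_2}.
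\end{equation}
Now $a-k=a(1-b)$, so dilation invariance gives
$\P(E_1)=\P(1\in B,\ 1-b\notin B)$. Hence $\P(E_1)+\P(E_2)=\tau$. Taking
expectations in \eqref{E:excess} yields $(k-1)\tau\geq1+\tau$.
\end{proof}

\subsection{Strings of composite length.}
\begin{theorem}\label{T:composite}
Let $k$ be composite and let $A$ be a stable set with
$\ld(A)>\frac{k-3}{k-2}$. Then $\ld(S_k(A))>0$.
\end{theorem}

\begin{proof}
Otherwise there are $x_l\to\infty$ with $|S_k(A)\cap[1,x_l]|=o(x_l)$.
For a $k$-window $H$ the sets $A_H$ and $A_{-H}$ are translates of
$S_k(A)$, so \eqref{E:null} holds. Let $Y$ be given by Theorem
\ref{T:majorize}. Its complement almost surely meets every $k$-window,
and has intensity at most $1-\ld(A)<\frac1{k-2}$. This contradicts
Proposition \ref{P:cover}.
\end{proof}

With the first bound of Proposition \ref{P:cover}, the same argument
recovers Theorem \ref{T:hildebrand}.

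For $1/2\leq\alpha\leq1$, the integers $n$ with no prime factor above
$n^\alpha$ form a stable set of density $1+\log\alpha$ (see
\cite{Hi1}). So we get the following, where Theorem \ref{T:hildebrand}
requires $\alpha>e^{-1/(k-1)}$.

\begin{corollary}
Let $k$ be composite and $\alpha>e^{-1/(k-2)}$. The $k$-strings in which
no member $n$ has a prime factor above $n^\alpha$ have positive lower
density.
\end{corollary}

\section{Phases with prescribed behavior under dilations}

We need functions that transform under dilations like a given
multiplicative function, but whose local behavior is that of a constant
or of a linear phase. On a bounded range of scales $t\log n$ does this
for a suitable $t$. Letting $t$ depend on the scale is an idea of
Matom\"aki, Radziwi\l\l\ and Tao (\cite{MRT}), who used it to refute the
original form of Elliott's conjecture. The processes that arise from
their examples were studied in \cite{GLR}. An abrupt change of $t$ would
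destroy stability near the scale where it occurs. We therefore make the
change gradually, along a partition that is itself stable.

\subsection{Changing the frequency.}
We begin with a counting estimate.

\begin{lemma}\label{L:count}
Let $u$ be a real $C^1$ function on $[x,2x]$ with $K\leq x|u'|\leq4K$,
where $K\geq1$. For every arc $I\subset\T$, the number of $n\in(x,2x]$
with $u(n)\in I\pmod1$ is $O(|I|x+K)$.
\end{lemma}

\begin{proof}
The function $u$ is monotone and its range has length at most $4K$. So
the preimage of $I$ consists of $O(K)$ intervals, each of length at most
$|I|x/K$.
\end{proof}

The lemma applies to $u(y)=t\log y$ with $K=t/2$, and to $u(y)=t/y$ with
$K=t/(4x)$, whenever these values are at least $1$.

Let $X_j=\exp(1.1^j)$, so that $X_{j+1}=X_j^{1.1}$. Given $a>0$ and
points $\alpha_p\in\T$, fact (c) and a diagonal argument provide real
numbers $t_j$ with
\begin{equation}\label{E:t}
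X_j^a\leq t_j\leq2X_j^a,\qquad
\lim_{j\to\infty}\|t_j\log p-\alpha_p\|=0\quad\text{for every } p.
\end{equation}
Let $(s_j)$ be such a sequence for $a=1/2$ and $\alpha_p=0$. Put
$$
\lambda_j(y)=\frac{\log y-\log X_j}{\log X_{j+1}-\log X_j}.
$$
For $X_j\leq n<X_{j+1}$ define
$$
J(n)=\begin{cases}
j+1&\text{if the fractional part of } s_j\log n\text{ is less than }
\lambda_j(n),\\
j&\text{otherwise,}
\end{cases}
$$
and let $J(n)=1$ for $n<X_1$. For large $n$ we have
\begin{equation}\label{E:size}
n^{0.9}\leq X_{J(n)}\leq n^{1.1},
\end{equation}
and for large $x$ the function $J$ takes at most three values on
$(x,2x]$.

\begin{lemma}\label{L:J}
For every prime $p$, we have $J(pn)=J(n)=J(n+1)$ for almost all $n$.
\end{lemma}

\begin{proof}
Let $n'$ stand for $pn$ or for $n+1$. It suffices to show that
$J(n')\neq J(n)$ for $o(x)$ integers $n\in(x,2x]$. Let $j$ be the index
with $X_j\leq n<X_{j+1}$; at most two values of $j$ occur.

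Suppose that $n'<X_{j+1}$. Since $\|s_j\log p\|=o(1)$ and
$s_j=O(x^{1/2})$, we have $\|s_j\log n'-s_j\log n\|=o(1)$. Also,
$\lambda_j$ varies by $o(1)$ on $[x,2px]$. So $J(n')\neq J(n)$ forces
$s_j\log n$ to lie within $o(1)$ of $0$ or of $\lambda_j(x)$ modulo $1$.

Suppose that $n'\geq X_{j+1}$. Then $\lambda_j(n)=1-o(1)$,
$\lambda_{j+1}(n')=o(1)$ and $s_{j+1}=O(x^{1/2})$. So $J(n)=J(n')=j+1$,
unless $s_j\log n$ or $s_{j+1}\log n$ lies within $o(1)$ of $0$ modulo
$1$.

In both cases Lemma \ref{L:count} bounds the number of exceptions by
$o(x)$.
\end{proof}

\subsection{Slow and fast phases.}
\begin{proposition}\label{P:phases}
(i) For any points $\alpha_p\in\T$ there is a diffuse sequence
$\theta\colon\N\to\T$ such that, in density,
$$
\theta(pn)-\theta(n)\to\alpha_p\quad\text{for every }p,\qquad
\theta(n+1)-\theta(n)\to0.
$$
(ii) There are sequences $\psi,\beta\colon\N\to\T$, with $\beta$ diffuse,
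such that for every prime $p$ and every $h\in\N$, in density,
$$
\psi(pn)-\psi(n)\to0,\qquad \psi(n+h)-\psi(n)-h\beta(n)\to0.
$$
\end{proposition}

\begin{proof}
(i) Choose $t_j$ as in \eqref{E:t} with $a=1/2$, and let
$\theta(n)=t_{J(n)}\log n$. By \eqref{E:size} we have
$n^{0.45}\leq t_{J(n)}\leq2n^{0.55}$. By Lemma \ref{L:J}, for almost all
$n$,
$$
\theta(pn)-\theta(n)=t_{J(n)}\log p,\qquad
\theta(n+1)-\theta(n)=O(n^{-0.45}).
$$
This gives the two limits. Apply Lemma \ref{L:count} to each of the
values that $t_{J(n)}$ takes on $(x,2x]$. We find that $\theta(n)\in I$
for $O(|I|x)+o(x)$ integers $n\in(x,2x]$, so $\theta$ is diffuse.

(ii) Choose $t_j$ as in \eqref{E:t} with $a=3/2$ and $\alpha_p=0$. Let
$$
\psi(n)=t_{J(n)}\log n,\qquad \beta(n)=t_{J(n)}/n.
$$
Now $n^{1.35}\leq t_{J(n)}\leq2n^{1.65}$. The first limit follows as
before. For almost all $n$ we have $J(n+h)=J(n)$, and then
$\psi(n+h)-\psi(n)=h\beta(n)+O(h^2n^{-0.35})$. Finally, Lemma
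\ref{L:count} applies to $t/y$ with $1\leq K=o(x)$ and shows that
$\beta$ is diffuse.
\end{proof}

Part (ii) says that $\psi$ looks locally like the second coordinate of
an orbit of the map $(\beta,z)\mapsto(\beta,z+\beta)$ on $\T^2$. This
map is the simplest distal strongly stationary system in \cite{Fr} with
nontrivial ergodic components.

\subsection{Distribution in short intervals.}
The following notion is taken from \cite{TT}.

\begin{definition}\label{D:ud}
A set $A\subset\N$ is \emph{uniformly distributed in short intervals
with density $\delta$} if for all $b$ and $Q$
$$
\lim_{H\to\infty}\limsup_{x\to\infty}\frac1x\sum_{n\leq x}
\Big|\frac QH\big|A\cap(n,n+H]\cap(b+Q\Z)\big|-\delta\Big|=0.
$$
\end{definition}

Such a set has density $\delta$.

\begin{lemma}\label{L:ud}
For every arc $I$, the set $\{n\colon\psi(n)\in I\}$ is uniformly
distributed in short intervals with density $|I|$. In particular, $\psi$
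is diffuse.
\end{lemma}

\begin{proof}
Fix $b$, $Q$ and $\eta>0$, and take $R$ from fact (d). Since $\beta$ is
diffuse, there is $\e>0$ such that, outside a set of upper density
$\eta$, we have $\|mQ\beta(n)\|\geq\e$ for $1\leq m\leq R$. For these
$n$ and for large $H$, the points $\psi(n)+h\beta(n)$ with
$1\leq h\leq H$ and $n+h\equiv b\pmod Q$ have discrepancy at most
$\eta$. For almost all $n$, each of them is within $\eta$ of the
corresponding point $\psi(n+h)$. The expression in Definition
\ref{D:ud} is therefore $O(\eta)$ for large $H$.
\end{proof}

\section{Stable sets without strings}

\subsection{A dilation invariant coloring.}
Let $q$ be an odd prime and $G=(\Z/q\Z)^*$. Let $\chi(n)\in G$ be the
last nonzero digit of $n$ in base $q$. The function $\chi$ is completely
multiplicative, and it takes every value of $G$ on every $q$-string.
This is Rado's coloring, and colorings of this kind are the classical
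obstruction to long strings of power residues (\cite{Gr}). Its color
classes are not stable, because dilations permute them. However, if $y$
is uniformly distributed in $G$, then the law of the random coloring
$n\mapsto y\chi(n)$ is invariant under dilations. We now imitate this
random coloring by a deterministic one.

\begin{proposition}\label{P:g}
There are functions $y,g\colon\N\to G$ such that:

(i) for every prime $p$, we have $g(pn)=g(n)$ for almost all $n$;

(ii) for every $h\geq0$, we have $g(n+h)=y(n)\chi(n+h)$ for almost all
$n$;

(iii) each level set of $g$ has density $\frac1{q-1}$.
\end{proposition}

\begin{proof}
The group $G$ is cyclic, so there is an injective homomorphism
$\iota\colon G\to\T$. Let $\theta$ be given by Proposition
\ref{P:phases}(i) with $\alpha_p=-\iota(\chi(p))$. Define $y(n)\in G$ by
$$
\theta(n)\in\iota(y(n))+\big[0,\tfrac1{q-1}\big).
$$
Because $\theta$ is diffuse, the $n$ for which $\theta(n)$ is close to
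an endpoint of one of these arcs have small upper density. So for almost
all $n$
$$
y(n+1)=y(n),\qquad y(pn)=\chi(p)^{-1}y(n).
$$
Put $g(n)=y(n)\chi(n)$. Then (i) and (ii) are immediate.

On any $q^s$ consecutive integers, after the multiple of $q^s$ is
removed, $\chi$ takes each value equally often. By (ii) the same is true
of $g$ on almost all such blocks. Letting $s\to\infty$ gives (iii).
\end{proof}

\subsection{The counterexample.}
\begin{theorem}\label{T:counter}
For every odd prime $q$ there is a stable set of density
$\frac{q-2}{q-1}$ that contains no $q$-string.
\end{theorem}

\begin{proof}
Let $A=\{n\colon g(n)\neq1\}$. By Proposition \ref{P:g} this set is
stable and has the stated density. For every $n$ there is $0\leq h<q$
with $n+h\equiv y(n)^{-1}\pmod q$. For almost all $n$ this $h$ satisfies
$g(n+h)=1$. Thus $S_q(A)$ has density zero. The set $A\setminus S_q(A)$
is stable, has the same density as $A$, and contains no $q$-string.
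\end{proof}

The same coloring settles the question for arbitrary finite patterns.

\begin{corollary}
Let $H\subset\Z$ be finite. Every stable set of positive lower density
contains a translate of $H$ if and only if $|H|\leq2$.
\end{corollary}

\begin{proof}
If $A$ is stable with $\ld(A)>0$, then by Theorem \ref{T:hildebrand} the
set $S_2(A)$ has positive lower density. For almost all its elements $n$
the set $A$ contains both $hn$ and $hn+h$. This covers $|H|\leq 2$.

Let $|H|\geq3$ and take an odd prime $q$ larger than the diameter of
$H$. Every translate of $H$ has two elements in distinct nonzero classes
modulo $q$. So for almost all $n$ the function $g$ is not constant on
$n+H$. Remove from $\{n\colon g(n)=1\}$ the least element of each
translate of $H$ that it contains. What remains is a stable set of
density $\frac1{q-1}$ with no translate of $H$.
\end{proof}

\subsection{Uniformly distributed examples.}
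The set in Theorem \ref{T:counter} is visibly biased in short
progressions modulo $q$. We can hide this bias behind the fast phase
$\psi$.

Call a sequence $(\gamma_0,\ldots,\gamma_{q-1})$ in $G$ \emph{admissible}
if there are $y\in G$ and $a\in\Z/q\Z$ such that $\gamma_h=y(a+h)$ for
all $h$ with $a+h\not\equiv0\pmod q$. The remaining term is arbitrary.
Call a family $(V_\gamma)_{\gamma\in G}$ of closed arcs \emph{blocking}
if, for every admissible sequence and all $z,w\in\T$, there is
$0\leq h<q$ with $z+hw\in V_{\gamma_h}$.

\begin{lemma}\label{L:blocking}
If there is a blocking family of arcs of common length $\tau<1$, then
there is a stable set with no $q$-string that is uniformly distributed
in short intervals with density $1-\tau$.
\end{lemma}

\begin{proof}
Let $A=\{n\colon\psi(n)\notin V_{g(n)}\}$. This set is stable, because
$g(pn)=g(n)$ for almost all $n$, the difference $\psi(pn)-\psi(n)$ tends
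to $0$ in density, and $\psi$ is diffuse.

Fix $b$, $Q$ and a large $s$, and split $b+Q\Z$ into classes modulo
$Qq^s$. The classes that consist of multiples of $q^s$ form a proportion
at most $Q/q^s$ of these. On each of the others $\chi$ is constant. So
for fixed $H$ and almost all $n$, the set $A$ agrees on the part of such
a class in $(n,n+H]$ with one of the finitely many sets
$\{m\colon\psi(m)\notin V_\gamma\}$. Apply Lemma \ref{L:ud} to these sets
and let $s\to\infty$. This shows that $A$ is uniformly distributed in
short intervals with density $1-\tau$.

For almost all $n$ the sequence $(g(n+h))_{0\leq h<q}$ is admissible, so
$\psi(n)+h\beta(n)\in V_{g(n+h)}$ for some $h$. Let $\e>0$. By
Proposition \ref{P:phases}(ii), for almost all $n\in S_q(A)$ one of the
points $\psi(n+h)$ is then within $\e$ of an endpoint of one of the
arcs. Since $\psi$ is diffuse, $S_q(A)$ has density zero. The set
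$A\setminus S_q(A)$ has the required properties.
\end{proof}

\begin{theorem}\label{T:ud}
There is a stable set with no $3$-string that is uniformly distributed
in short intervals with density $1/6$. For all large $k$ there is a
stable set with no $k$-string that is uniformly distributed in short
intervals with density at least $1-40\frac{\log k}{k}$.
\end{theorem}

\begin{proof}
For $q=3$ let
$$
V_1=\T\setminus(0,\tfrac16),\qquad V_{-1}=\T\setminus(\tfrac13,\tfrac12).
$$
Suppose that $z+hw\notin V_{\gamma_h}$ for $h=0,1,2$, with
$(\gamma_h)$ admissible. Then $z+hw=c_h+u_h$, where $0<u_h<1/6$ and the
numbers $c_h\in\{0,1/3\}$ are not all equal. Taking second differences
gives
$$
(c_0-2c_1+c_2)+(u_0-2u_1+u_2)\equiv0\pmod1.
$$
The first bracket is $\pm1/3$ modulo $1$, and the second lies in
$(-1/3,1/3)$. This is impossible. So the family is blocking, and Lemma
\ref{L:blocking} applies with $\tau=5/6$.

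For large $k$ choose a prime $q$ with $k/2\leq q\leq k$, and let
$\tau=20(\log q)/q$. Choose points $c_\gamma\in\T$, $\gamma\in G$,
independently and uniformly. Fix $y\in G$, $a\in\Z/q\Z$,
$z\in q^{-2}\Z/\Z$ and $w\in q^{-3}\Z/\Z$. The $q-1$ indices $h$ with
$a+h\not\equiv0$ give distinct elements $y(a+h)$ of $G$. So the
probability that $\|z+hw-c_{y(a+h)}\|>\tau/4$ for all of them is
$$
(1-\tau/2)^{q-1}\leq q^{-9}.
$$
There are fewer than $q^7$ choices of $(y,a,z,w)$. Hence we can fix the
$c_\gamma$ so that none of these events occurs.

Rounding arbitrary $z,w\in\T$ to the two grids moves each point $z+hw$
by at most $2q^{-2}\leq\tau/4$. So the closed arcs of length $\tau$
centered at the $c_\gamma$ form a blocking family. Lemma
\ref{L:blocking} completes the proof, since $\tau\leq40(\log k)/k$.
\end{proof}

\begin{remarks}
(i) The examples succeed because their patterns are unevenly distributed
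in residue classes, and some such bias is necessary. Suppose that $A$ is
stable and $\ld(A)>0$. Suppose also that for every $d$ the set
$$
E_d=\{n\colon n,n+d,\ldots,n+(k-1)d\in A\}
$$
satisfies $|E_d\cap[1,x]|=d\,|E_d\cap d\Z\cap[1,x]|+o(x)$. Then
stability gives
$$
|E_d\cap[1,x]|=d\,|S_k(A)\cap[1,x/d]|+o(x),
$$
which is a form of strong stationarity. By the finite version of
Szemer\'edi's theorem, for some $d_0$ the set $\bigcup_{d\leq d_0}E_d$
has positive lower density. It follows that $\ld(S_k(A))>0$.

(ii) Our examples use only the freedom that the definition of stability
allows. They do not contradict the expected existence of long strings of
smooth numbers. They do show that this cannot be deduced from stability
and uniform distribution in short intervals alone.

(iii) The first value of $\delta_k$ that we leave open is $\delta_9$,
for which we have $5/6\leq\delta_9\leq6/7$.
\end{remarks}

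\end{document}
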